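\documentclass{amsart}

\usepackage{amsmath, amsfonts, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mc}[1]{\mathcal{#1}}
\DeclareMathOperator{\Area}{Area}

\begin{document}
\title[A Cocycle on the Bridson--Dison Group]{A Cocycle which Bounds the
Dehn Function of the Bridson--Dison Group from Below}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F65 (primary), 20E05, 20J06 (secondary).}

\begin{abstract}
We use one explicit $2$-cocycle to give a short proof of Dison's cubic
lower bound, and indeed of the sharp quartic lower bound, on the Dehn
function of the kernel of a homomorphism $(F_2)^3 \to \Z^2$ which is
onto on each factor.
\end{abstract}

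\maketitle

\section{Introduction}

A direct product of finitely generated free groups has at most
quadratic Dehn function, and one may ask whether its finitely
presented subgroups do too. With two factors they do, since by a
theorem of Baumslag and Roseblade \cite{BR} they are again virtually
products of free groups. With three factors new subgroups appear, the
first being that of Stallings \cite{Stallings}. Its Dehn function was
shown to be quadratic by Dison, Elder, Riley and Young \cite{DERY},
and Carter and Forester \cite{CF} extended this to the higher
Stallings--Bieri groups.

Dison \cite{Dison} showed that the answer in general is no, by proving
a cubic lower bound for the group $K$ defined below. (According to
\cite{ABILM}, Bridson obtained the same bound independently.) Dison
splits $K$ as an amalgamated product, maps van Kampen diagrams to the
Bass--Serre tree to find disjoint paths in them, and bounds the lengths
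of these paths by estimating the distortion of the edge group. More
recently Ascari, Bertolotti, Italiano, Llosa Isenrich and Migliorini
\cite{ABILM} proved that the Dehn function of $K$ is exactly quartic.
For their lower bound they associate to a null-homotopic word a pure
braid on three strands for each suitable choice of base points in the
plane. They then show that the number of choices giving a non-trivial
braid bounds the area from below, and that it can grow quartically.

Our aim is to give a simpler proof of Dison's theorem. We write down a
weight for each square in a product of three trees, check that the
weights on the boundary of a cube cancel, and add up the weights in
one large square. No splitting, diagram, distortion estimate or braid
is needed, nor any explicit generating set or relators for $K$. The
calculation gives the lower bound of \cite{ABILM} at no extra cost.

Fix a homomorphism $\theta : F_2 \times F_2 \times F_2 \to \Z^2$ which
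maps each of the three factors onto $\Z^2$, and put $K = \ker\theta$.
This group is finitely presented, by work of Meinert \cite{Meinert},
and so it has a Dehn function $\delta$.

\begin{thm} \label{main}
We have $\delta(n) \succeq n^4$. In particular $\delta(n) \succeq n^3$.
\end{thm}

The principle behind the proof, that a $2$-cocycle or a central
extension gives a lower bound on area, is a classical one. See
Baumslag, Miller and Short \cite{BMS}, or \cite[Section~3]{GLP} for a
recent account in the setting of nilpotent groups. Studying a kernel
by means of an equivariant height map on a cube complex is also
standard \cite{BB, CF}. From \cite{Dison} we take the elements
$[x_1^n, y_1^n]$ and the device for spelling them by short words in
$K$. What we believe to be new is the cocycle of Definition~\ref{weight},
and with it the observation that the classical principle applies to
$K$.

Section~\ref{sec:dehn} fixes our conventions on Dehn functions and
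Section~\ref{sec:trees} describes the product of trees on which $K$
acts. The cocycle is constructed in Section~\ref{sec:cocycle}. In
Section~\ref{sec:area} we evaluate it and deduce Theorem~\ref{main}.

\section{Area and Dehn Functions} \label{sec:dehn}

We need only the following standard definitions, for which see
\cite{Bridson}. Throughout, $[g,h]$ means $ghg^{-1}h^{-1}$.

\begin{defn}
Let $\mc{P} = \langle \mc{A} \mid \mc{R} \rangle$ be a finite
presentation and let $F(\mc{A})$ be the free group on $\mc{A}$. If
$w \in F(\mc{A})$ is \emph{null-homotopic}, that is, trivial in the
group presented, then $\Area_{\mc{P}}(w)$ is the least $m$ such that
$w$ is a product in $F(\mc{A})$ of $m$ conjugates of elements of
$\mc{R}^{\pm1}$. The \emph{Dehn function} $\delta_{\mc{P}}(n)$ is the
largest area of a null-homotopic word of length at most $n$.
\end{defn}

For $f, g : \N \to \N$, the notation $f \preceq g$ means that for some
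$C > 0$ one has $f(n) \leq Cg(Cn+C)+Cn+C$ for every $n$. Any two finite
presentations $\mc{P}$, $\mc{Q}$ of one group satisfy
$\delta_{\mc{P}} \preceq \delta_{\mc{Q}}$
\cite[Proposition~1.3.3]{Bridson}, so we may prove Theorem~\ref{main}
using whichever finite presentation of $K$ we like.

\section{A Product of Trees} \label{sec:trees}

Write $G = F^{(1)} \times F^{(2)} \times F^{(3)}$ for the domain of
$\theta$. A basis of $F^{(i)}$ is sent by $\theta$ to a generating
pair, hence a basis, of $\Z^2$. Nielsen moves on the former induce
elementary operations on the latter, and these operations generate
$GL_2(\Z)$. We may therefore choose, as in \cite{Dison}, a basis
$x_i, y_i$ of each $F^{(i)}$ with
\[ \theta(x_i) = (1,0), \qquad \theta(y_i) = (0,1). \]

Let $T_i$ be the Cayley tree of $F^{(i)}$ for this basis, with edges
directed from $g$ to $gx_i$ and from $g$ to $gy_i$. We call $(1,0)$,
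respectively $(0,1)$, the \emph{vector} of such an edge. The product
$X = T_1 \times T_2 \times T_3$ is a contractible cube complex whose
$1$-skeleton is the Cayley graph of $G$. Extend $\theta$ from the
vertices to a map $\theta : X \to \R^2$ which is affine on each cube.
The left action of $G$ on $X$ preserves the directions and vectors of
edges, and $\theta(g\xi) = \theta(g) + \theta(\xi)$ for $g \in G$ and
$\xi \in X$. In particular $\theta$ is $K$-invariant.

Each square of $X$ is the product of a vertex of $T_i$, an edge of
$T_j$ and an edge of $T_k$, for a unique \emph{cyclic} permutation
$(i,j,k)$ of $(1,2,3)$. We orient the square by taking the edge of
$T_j$ first and that of $T_k$ second. With this convention the cellular
boundary of a cube $Q = e_1 \times e_2 \times e_3$ is
\begin{equation} \label{bdry}
\partial Q = \sum_{i=1}^3 (\sigma_i^+ - \sigma_i^-),
\end{equation}
where the faces $\sigma_i^+$ and $\sigma_i^-$ are obtained by replacing
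$e_i$ with its terminal and its initial vertex respectively.

\section{An Invariant Cocycle} \label{sec:cocycle}

\begin{defn} \label{weight}
Let $\sigma$ be a square of $X$, let $u$ and $v$ be the vectors of the
two edges of which it is a product, and let $z \in \R^2$ be the image
of its centre under $\theta$. The \emph{weight} of $\sigma$ is
\[ c(\sigma) = \det(z,u)\,\det(z,v) \in \tfrac14\Z. \]
We extend $c$ linearly to integral cellular $2$-chains.
\end{defn}

Thus if $z = (p,q)$ then the weight is $q^2$, $-pq$ or $p^2$, according
as two, one or none of $u$, $v$ equal $(1,0)$. The action of $K$
preserves $z$, $u$, $v$ and orientations, so $c$ is $K$-invariant.

\begin{lem} \label{cocycle}
Every $3$-cube $Q$ of $X$ satisfies $c(\partial Q) = 0$.
\end{lem}

\begin{proof}
Let $Q = e_1 \times e_2 \times e_3$, let $v_i$ be the vector of $e_i$
and let $z$ be the image of the centre of $Q$. For each cyclic
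permutation $(i,j,k)$ put $\tau_i = \det(z,v_i)\det(v_j,v_k)$. The
centre of $\sigma_i^\pm$ maps to $z \pm \frac12 v_i$, so
\[ c(\sigma_i^+) - c(\sigma_i^-)
 = \det(v_i,v_j)\det(z,v_k) + \det(z,v_j)\det(v_i,v_k)
 = \tau_k - \tau_j. \]
By \eqref{bdry},
$c(\partial Q) = (\tau_3-\tau_2)+(\tau_1-\tau_3)+(\tau_2-\tau_1) = 0$.
\end{proof}

Let $\Phi$ be the free group on the six letters $x_i, y_i$ and let
$\pi : \Phi \to G$ be the natural map. Put $N = \ker\pi$ and
$\hat K = \pi^{-1}(K)$. An element $w \in N$ labels an edge loop in $X$
based at $1$, and so determines a $1$-cycle $\gamma_w$. Since $X$ is
contractible, $\gamma_w = \partial D$ for some $2$-chain $D$, which is
unique up to the boundary of a $3$-chain. By Lemma~\ref{cocycle} the
number
\[ I(w) = c(D) \]
depends only on $w$.

\begin{lem} \label{props}
The map $I : N \to \frac14\Z$ is a homomorphism with the following
properties.
\begin{enumerate}
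\item If $w \in N$ and $g \in \hat K$ then $I(gwg^{-1}) = I(w)$.
\item If $g, h \in \hat K$ have commuting images in $K$ then $I([g,h])$
depends only on those images.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\gamma_{ww'} = \gamma_w + \gamma_{w'}$, so $I$ is a
homomorphism. We also have $\gamma_{gwg^{-1}} = \pi(g)\gamma_w$, so (1)
follows from the $K$-invariance of $c$. By (1), the subgroup $\ker I$
is normal in $\hat K$ and $N/\ker I$ is central in $\hat K/\ker I$.
Multiplying $g$ or $h$ by an element of $N$ therefore leaves $[g,h]$
unchanged modulo $\ker I$, which is (2).
\end{proof}

\section{The Area of a Double Commutator} \label{sec:area}

\begin{lem} \label{value}
For every $n \geq 1$ we have
$I\big(\big[\,[x_1^n,y_1^n],\,[x_2^n,y_2^n]\,\big]\big) = 6n^4$.
\end{lem}

\begin{proof}
For $i = 1,2$ let $\alpha_i$ be the path in $T_i$ which starts at $1$
and is labelled $[x_i^n,y_i^n]$. The word in the statement labels the
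boundary of the $4n \times 4n$ square
$D = \alpha_1 \times \alpha_2 \times \{1\}$, so we must calculate
$c(D)$.

Under $\theta$ each $\alpha_i$ runs once around the boundary of
$[0,n]^2$. For $s = 1, \ldots, 4$, the $s$th side has direction $u_s$
and midpoint $nm_s$, where
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccc}
s & 1 & 2 & 3 & 4 \\ \hline
u_s & (1,0) & (0,1) & (-1,0) & (0,-1) \\
m_s & (\frac12,0) & (1,\frac12) & (\frac12,1) & (0,\frac12)
\end{array}
\]
Cut $D$ into sixteen $n \times n$ blocks $D_{st}$, the product of side
$s$ of $\alpha_1$ with side $t$ of $\alpha_2$. The centres of the
squares of $D_{st}$ map to the points $z + \mu u_s + \nu u_t$, where
$z = n(m_s+m_t)$ and each of $\mu$, $\nu$ runs through the $n$ values
$-\frac{n-1}2, \ldots, \frac{n-1}2$, whose sum is $0$. The formula of
Definition~\ref{weight} may be used with the signed vectors $u_s$ and
$u_t$, since traversing an edge backwards changes both the orientation
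of a square and the sign of one determinant. Hence
\begin{align*}
c(D_{st}) &= \sum_{\mu,\nu} \det(z+\nu u_t,\,u_s)\,\det(z+\mu u_s,\,u_t)
 = n^2 \det(z,u_s)\det(z,u_t) \\
&= n^4 \det(m_s+m_t,\,u_s)\,\det(m_s+m_t,\,u_t).
\end{align*}
Substituting from the table gives
\[ \big(c(D_{st})\big)_{s,t} = \frac{n^4}{4}
\begin{pmatrix}
0 & -3 & -4 & 1 \\
-3 & 16 & 9 & -4 \\
-4 & 9 & 16 & -3 \\
1 & -4 & -3 & 0
\end{pmatrix}, \]
and these sixteen numbers add up to $6n^4$.
\end{proof}

It remains to spell this double commutator by a short word in $K$.

\begin{proof}[Proof of Theorem \ref{main}]
Take a finite presentation $\mc{P} = \langle \mc{A} \mid \mc{R} \rangle$
of $K$. After adding three generators and three relators, we may assume
that $\mc{A}$ contains letters $a$, $b$, $d$ representing
$x_1x_2^{-1}$, $y_1y_3^{-1}$, $y_2y_3^{-1}$ respectively. Lifting each
generator to $\hat K$ defines a homomorphism
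$\lambda : F(\mc{A}) \to \hat K$ for which $\pi\lambda$ is the natural
map to $K$. Put $C = \max_{r \in \mc{R}} |I(\lambda(r))|$. If $w$ is a
product of $m$ conjugates of elements of $\mc{R}^{\pm1}$ then, by
Lemma~\ref{props}(1), $I(\lambda(w))$ is a sum of $m$ terms
$\pm I(\lambda(r))$ with $r \in \mc{R}$. So every null-homotopic word
$w$ satisfies
\begin{equation} \label{bound}
|I(\lambda(w))| \leq C \Area_{\mc{P}}(w).
\end{equation}

Looking at each factor of $G$ in turn, we see that $[a^n,b^n]$
represents $[x_1^n,y_1^n]$ and that $[a^{-n},d^n]$ represents
$[x_2^n,y_2^n]$. These two elements of $K$ commute, so the word
\[ w_n = \big[\,[a^n,b^n],\,[a^{-n},d^n]\,\big], \]
of length at most $16n$, is null-homotopic. Lemmas \ref{props}(2) and
\ref{value} give $I(\lambda(w_n)) = 6n^4$. By \eqref{bound},
\[ 6n^4 \leq C \Area_{\mc{P}}(w_n) \leq C\,\delta_{\mc{P}}(16n) \]
for all $n \geq 1$. Thus $\delta(n) \succeq n^4 \succeq n^3$.
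\end{proof}

The argument yields a little more. The group $\hat K/\ker I$ is a
central extension of $K$ by the infinite cyclic group
$I(N) \leq \frac14\Z$, and the words $w_n$ show that this cyclic
subgroup is at least quartically distorted in it.

\end{document}
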